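\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Normalizers of horospherical subgroups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

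\begin{abstract}
Maccan and Terpereau state that, in characteristic $p\geq3$, every
horospherical subgroup scheme of a reductive group has a parabolic normalizer.
We give a short proof for $p\geq5$, and for $p=3$ when the Dynkin diagram has no
simple edge. For every other group we show that the statement is false when
$p=3$, and we give a criterion for the subgroups that satisfy it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of
Maccan and Terpereau \cite{MT}, and to correct that theorem in
characteristic~$3$. The theorem reduces the classification of horospherical
homogeneous spaces to that of parabolic subgroups and their characters.

Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic $p>0$. Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and
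unipotent radical $U$. As in \cite{MT}, a subgroup scheme $H\subset G$ is
\emph{horospherical} if it contains a conjugate of $U$, and \emph{strongly
horospherical} if moreover its normalizer contains a Borel subgroup. For
$H\supset U$, this last condition means that $T$ normalizes $H$
(Lemma~\ref{lem:T}).

The two notions agree in characteristic $0$ \cite[Proposition~2.2]{Pas}. They
differ for $p=2$, because of Knop's subgroup $\mathcal B(\infty)\subset\SL_2$; see
\cite{Knop} and \cite[Example~1.1]{MT}. According to \cite[Theorem~1.2]{MT}, they
agree for all $p\geq3$. \emph{This cannot be proved as stated, since it fails for
$p=3$.}

\begin{example}\label{ex:SL3}
Let $p=3$ and $G=\SL_3$, with $B$ upper triangular and $T$ diagonal. Put
$z=E_{12}+E_{23}$, and let $H$ be the scheme-theoretic stabilizer, under
conjugation, of the space of matrices
\[
\Lambda=k\,\mathrm{Id}\oplus kz\oplus kz^2 .
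\]
Conjugation by $U$ fixes $z^2=E_{13}$ and changes $z$ by multiples of $z^2$, so
$U\subset H$. The matrix $Y=E_{21}-E_{32}$ lies in $\Lie(H)$, because
\[
[Y,z]=\diag(-1,2,-1)=-\mathrm{Id}\qquad\text{and}\qquad [Y,z^2]=-2z .
\]
Its weight component $E_{21}$ does not, because
$[E_{21},z]=E_{22}-E_{11}\notin\Lambda$. Hence $T$ does not normalize $H$, and
$H$ is not strongly horospherical.
\end{example}

Our main result says that type $A_2$ in characteristic $3$ is the only
obstruction.

\begin{theorem}[Theorem~\ref{th:main}]
Let $H$ be a subgroup scheme of $G$ containing $U$.
\begin{enumerate}
\item If $p\geq5$, then $H$ is strongly horospherical.
\item If $p=3$, then $H$ is strongly horospherical if and only if $T$ normalizes
$H\cap L$ for every Levi subgroup $L\supset T$ of type $A_2$.
\end{enumerate}
\end{theorem}

This proves the statement of \cite{MT} for every pair $(G,p)$ for which it is
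true:

\begin{corollary}[Corollary~\ref{cor:sharp}]
Let $p\geq3$. All horospherical subgroup schemes of $G$ are strongly
horospherical if and only if either $p\geq5$, or every simple factor of $G$ has
type $A_1$, $B_2$ or $G_2$.
\end{corollary}

The parametrization of strongly horospherical subgroups in
\cite[Corollary~4.9]{MT} thus covers all horospherical subgroups in exactly these
cases.

The only earlier proof that we know of is the one in \cite{MT}. It is an
induction on the Frobenius height. It uses the classification of parabolic
subgroup schemes \cite{Wenzel,HL,Mac1,Mac2}, their character lattices, Knop's
classification of the subgroup schemes of $\SL_2$, the very special isogeny, and
a study of Lie subalgebras with separate computations in types $F_4$ and $G_2$.
We need none of these. Instead we compare $H$ with its largest subgroup $K$
normalized by $T$. If they differ near the identity, then $H$ yields a $U$-fixed
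vector in the normal space of $K$ which is an eigenvector of $H\cap T$ but not of
$T$. One product of $2\times2$ matrices shows that $H\cap T$ is too large for
such a vector to exist.

\begin{remark}
Several ingredients come from earlier work.
\begin{itemize}
\item Lemma~\ref{lem:equations} is a variant of Wenzel's product decomposition of
parabolic subgroup schemes \cite{Wenzel}. We prove it by the usual method of
limits along cocharacters (compare \cite[\S2.1]{CGP}).
\item At the level of Lie algebras, the idea of producing toral elements by
bracketing with $\Lie(U)$, and of using them to separate root vectors, appears in
\cite[\S3]{MT}. Lemma~\ref{lem:key} is a version of it for group schemes of any
height.
\item Weights on the normal space of a subgroup scheme are a standard tool; see
for instance \cite[\S2]{BDP}.
\item Example~\ref{ex:SL3} rests on the classical fact that $d/dz$ is a
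derivation of $k[z]/(z^p)$. We have not seen its conflict with \cite{MT} noted
elsewhere.
\end{itemize}
\end{remark}

\subsection{Outline of the article}
Section~\ref{sec:normal} describes the normal space of a subgroup that contains
$U$ and is normalized by $T$. Section~\ref{sec:weights} studies the $U$-fixed
vectors of this space. Section~\ref{sec:main} contains the proof of the theorem,
followed by the counterexamples.

\subsection{Notation and setting}
Subgroups are closed subgroup schemes. Intersections, stabilizers and normalizers
are scheme-theoretic. Since $T$ is smooth, it normalizes a subgroup as soon as
$T(k)$ does.

We write $\Phi\supset\Phi^+$ for the roots and the positive roots, and
$\g_\gamma\subset\Lie(G)$ for the root spaces. For $\gamma\in\Phi^+$, we choose
the parametrizations $u_{\pm\gamma}\colon\mathbf G_a\to U_{\pm\gamma}$ of the root
subgroups so that some homomorphism $\SL_2\to G$ sends
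\[
\begin{bmatrix}1&c\\0&1\end{bmatrix}\mapsto u_\gamma(c),\qquad
\begin{bmatrix}1&0\\c&1\end{bmatrix}\mapsto u_{-\gamma}(c),\qquad
\begin{bmatrix}s&0\\0&s^{-1}\end{bmatrix}\mapsto\gamma^\vee(s).
\]
We put $X_{\pm\gamma}=du_{\pm\gamma}(1)$. A \emph{Levi subgroup $L\supset T$ of
type $A_2$} is the subgroup generated by $T$ and the $U_\gamma$ with
$\gamma\in\Phi\cap E$, where $E\subset X^*(T)\otimes\mathbf R$ is a plane such
that $\Phi\cap E$ has type $A_2$.

We use the following textbook facts; see \cite[I.2 and II.1]{Jan} and
\cite{Milne}.
\begin{itemize}
\item For any ordering of $\Phi^+$, the multiplication
$\prod_{\gamma\in\Phi^+}U_{-\gamma}\times T\times U\to G$ is an open immersion.
Its image is the big cell $\Omega$.
\item A subgroup $D\subset T$ is defined by the equations $\chi=1$, where $\chi$
runs over the characters of $T$ that are trivial on $D$. Every $D$-module is the
direct sum of its weight spaces.
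\item Every nonzero $U$-module has a nonzero fixed vector.
\item In a smooth connected affine group, the maximal smooth connected unipotent
subgroups are the unipotent radicals of the Borel subgroups, and so are
conjugate. The normalizer of $U$ in $G(k)$ is $B(k)$.
\end{itemize}

\section{Strongly horospherical subgroups and their normal spaces}
\label{sec:normal}

In this section $p$ is arbitrary.

\begin{lemma}\label{lem:T}
A subgroup $H\supset U$ is strongly horospherical if and only if $T$ normalizes
it.
\end{lemma}

\begin{proof}
If $T$ normalizes $H$, then so does $B$. Conversely, suppose that $N_G(H)$
contains a Borel subgroup of $G$. Then every Borel subgroup of
$N_G(H)^\circ_{\red}$ is a Borel subgroup of $G$. One of them contains $U$, hence
has unipotent radical $U$, hence equals $B$.
\end{proof}

Until the end of Section~\ref{sec:weights}, we fix a subgroup $K\supset U$
normalized by $T$, and we set
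\[
M=\{\chi\in X^*(T)\mid \chi\text{ is trivial on }K\cap T\}.
\]

\subsection{Equations on the big cell}
Let $\gamma\in\Phi^+$. The ideal of $K\cap U_{-\gamma}$ in
$\OO(U_{-\gamma})=k[c]$ is $T$-stable, so it is either zero or of the form
$(c^{q_\gamma})$. Let $\Psi\subset\Phi^+$ be the set of roots for which it is
nonzero. For $\gamma\in\Psi$, the equation $c^{q_\gamma}=0$ defines a subgroup of
$\mathbf G_a$, so $q_\gamma\in\{1,p,p^2,\dots\}$.

Number the positive roots $\gamma_1,\dots,\gamma_r$ by choosing each $\gamma_i$
on an extremal ray of the cone spanned by
$\Phi^+\setminus\{\gamma_1,\dots,\gamma_{i-1}\}$. This cone is rational and
strictly convex, and no two positive roots are proportional. Hence there is a
cocharacter $\lambda_i$ of $T$ with
\[
\langle\gamma_i,\lambda_i\rangle=0\qquad\text{and}\qquad
\langle\gamma_j,\lambda_i\rangle<0\quad\text{for all }j>i.
\]
For any $k$-algebra $R$, a point of $\Omega(R)$ is uniquely a product
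\begin{equation}\label{eq:cell}
g=u_{-\gamma_1}(c_1)\cdots u_{-\gamma_r}(c_r)\,t\,u,
\qquad c_i\in R,\ t\in T(R),\ u\in U(R).
\end{equation}
We define functions on $\Omega$ by $x_{\gamma_i}(g)=c_i$, and by
$\chi(g)=\chi(t)$ for $\chi\in X^*(T)$.

\begin{lemma}\label{lem:equations}
The ideal of $K\cap\Omega$ in $\OO(\Omega)$ is generated by the
$x_\gamma^{q_\gamma}$ with $\gamma\in\Psi$ and the $\chi-1$ with $\chi\in M$.
\end{lemma}

\begin{proof}
We must show that if $g\in K(R)$, then every factor in \eqref{eq:cell} lies in
$K(R)$. As $U\subset K$, we may assume that $u=1$.

Let $\lambda$ be a cocharacter of $T$. Then
$\lambda(s)g\lambda(s)^{-1}\in K(R[s,s^{-1}])$. If this point lies in $G(R[s])$,
then it lies in $K(R[s])$, since $R[s]\to R[s,s^{-1}]$ is injective. Its value at
$s=0$ is then in $K(R)$.

Taking $\lambda$ negative on $\Phi^+$ gives $t\in K(R)$, so we may assume that
$t=1$. Taking $\lambda=\lambda_1$ now gives $u_{-\gamma_1}(c_1)\in K(R)$. We
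remove this factor and continue with $\lambda_2,\dots,\lambda_r$.
\end{proof}

\subsection{The normal space}
Let $I\subset\mm\subset\OO(G)$ be the ideals of $K$ and of the identity. The
\emph{normal space} of $K$ is
\[
N=(I/\mm I)^*.
\]
Since $B$ normalizes $K$, this is a finite-dimensional rational $B$-module, with
\[
(b\xi)(f)=\xi\bigl(g\mapsto f(bgb^{-1})\bigr).
\]
Localizing at $\mm$ does not change $I/\mm I$. We may therefore evaluate elements
of $N$ on $I_\mm$, and in particular on the generators of
Lemma~\ref{lem:equations}.

For $\gamma\in\Psi$ and $f\in I_\mm$, the power series
$f(u_{-\gamma}(c))\in k[[c]]$ is divisible by $c^{q_\gamma}$. Hence
\[
\xi_\gamma(f)=\text{coefficient of }c^{q_\gamma}\text{ in }f(u_{-\gamma}(c))
\]
defines an element $\xi_\gamma\in N$. It has weight $-q_\gamma\gamma$, and it is
nonzero because $\xi_\gamma(x_\gamma^{q_\gamma})=1$.

By Lemma~\ref{lem:equations}, the space $I/\mm I$ is spanned by the classes of
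the $\chi-1$, which have weight $0$, and of the $x_\gamma^{q_\gamma}$, which have
the pairwise distinct nonzero weights $q_\gamma\gamma$. Therefore
\begin{equation}\label{eq:N}
N=N^T\oplus\bigoplus_{\gamma\in\Psi}k\,\xi_\gamma .
\end{equation}

\section{Most weights of \texorpdfstring{$N^U$}{the U-invariants} remain distinct
on \texorpdfstring{$K\cap T$}{the toral part}}\label{sec:weights}

Let $S$ be the set of $\gamma\in\Psi$ such that $U$ fixes $\xi_\gamma$. The
subspace $N^U$ is $T$-stable, so \eqref{eq:N} gives
\begin{equation}\label{eq:NU}
N^U=N^B\oplus\bigoplus_{\gamma\in S}k\,\xi_\gamma .
\end{equation}
For $\gamma\in S$, $v\in U(k)$ and $f\in I_\mm$, we have
\begin{equation}\label{eq:fixed}
f\bigl(v\,u_{-\gamma}(c)\,v^{-1}\bigr)\equiv f\bigl(u_{-\gamma}(c)\bigr)
\pmod{c^{q_\gamma+1}}.
\end{equation}
Indeed, both sides are divisible by $c^{q_\gamma}$ because $v$ normalizes $K$,
and their coefficients of $c^{q_\gamma}$ are $(v\xi_\gamma)(f)$ and
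$\xi_\gamma(f)$.

\begin{lemma}\label{lem:key}
If $\gamma\in S$ and $\chi\in M$, then $pq_\gamma$ divides
$\langle\chi,\gamma^\vee\rangle$.
\end{lemma}

\begin{proof}
In $\SL_2(k[[c]])$ we have
\[
\begin{bmatrix}1&1\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\c&1\end{bmatrix}
\begin{bmatrix}1&-1\\0&1\end{bmatrix}
=
\begin{bmatrix}1&0\\ \frac{c}{1+c}&1\end{bmatrix}
\begin{bmatrix}1+c&0\\0&\frac1{1+c}\end{bmatrix}
\begin{bmatrix}1&\frac{-c}{1+c}\\0&1\end{bmatrix}.
\]
Put $n=\langle\chi,\gamma^\vee\rangle$. With $v=u_\gamma(1)$ and $f=\chi-1$, the
congruence \eqref{eq:fixed} thus reads
\[
(1+c)^n\equiv1\pmod{c^{q_\gamma+1}}.
\]
If $n\neq0$, write $n=p^jm$ with $m$ prime to $p$. Then
$(1+c)^n=1+mc^{p^j}+\cdots$, so $p^j>q_\gamma$. As $q_\gamma$ is a power of $p$,
the lemma follows.
\end{proof}

\begin{proposition}\label{prop:separate}
Assume that $p\geq3$.
\begin{enumerate}
\item If $\gamma\in S$, then $q_\gamma\gamma\notin M$.
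\item Let $\gamma,\delta\in S$ be distinct, with
$q_\gamma\gamma-q_\delta\delta\in M$. Then $p=3$, $q_\gamma=q_\delta$ and
$\langle\gamma,\delta^\vee\rangle=\langle\delta,\gamma^\vee\rangle=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Otherwise $pq_\gamma$ would divide $2q_\gamma$, by Lemma~\ref{lem:key}.

(2): Apply Lemma~\ref{lem:key} to $\chi=q_\gamma\gamma-q_\delta\delta$, once with
$\gamma$ and once with $\delta$. It shows that
\[
a=\frac{q_\delta}{q_\gamma}\langle\delta,\gamma^\vee\rangle
\qquad\text{and}\qquad
b=\frac{q_\gamma}{q_\delta}\langle\gamma,\delta^\vee\rangle
\]
belong to $2+p\Z$. Hence $p$ divides $4-ab$. But
$ab=\langle\delta,\gamma^\vee\rangle\langle\gamma,\delta^\vee\rangle
\in\{0,1,2,3\}$, since the two roots are not proportional. This forces $p=3$ and
$ab=1$, and then $a=b=-1$. The two Cartan integers are thus negative with product
$1$. So both equal $-1$, and $q_\gamma=q_\delta$.
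\end{proof}

The next lemma is needed only when $p=3$.

\begin{lemma}\label{lem:A2}
In the situation of Proposition~\ref{prop:separate}~(2), the groups $U_{-\gamma}$
and $U_{-\delta}$ lie in a Levi subgroup $L\supset T$ of type $A_2$.
\end{lemma}

\begin{proof}
The roots $\gamma$ and $\delta$ have the same length and make an angle of
$2\pi/3$. The plane that they span therefore meets $\Phi$ either in a system of
type $A_2$ or in an irreducible component of type $G_2$. We rule out the second
case.

In type $G_2$, with short simple root $\alpha_1$ and long simple root $\alpha_2$,
the pairs of positive roots at angle $2\pi/3$ are $\{\alpha_1,\alpha_1+\alpha_2\}$
and $\{\alpha_2,3\alpha_1+\alpha_2\}$. So we may assume that $\gamma$ is simple
and that $\delta=s_\beta(\gamma)$, where $\beta$ is the other simple root.

Let $v=u_\beta(1)$. Computing in $\SL_2$ gives
$v=u_{-\beta}(1)\,n_\beta\,u_{-\beta}(1)$, where $n_\beta$ represents $s_\beta$.
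The right-hand factor fixes $X_{-\delta}$, since no $\delta+i\beta$ with $i>0$ is
a root. The middle factor sends $X_{-\delta}$ to $\varepsilon X_{-\gamma}$ with
$\varepsilon\neq0$. The left-hand factor only adds terms of weights
$-\gamma-i\beta$ with $i>0$. Hence $\Ad(v)X_{-\delta}$ has component
$\varepsilon X_{-\gamma}$ in $\g_{-\gamma}$, which means that
\[
x_\gamma\bigl(v\,u_{-\delta}(c)\,v^{-1}\bigr)\equiv\varepsilon c\pmod{c^2}.
\]
Put $q=q_\gamma=q_\delta$, and apply \eqref{eq:fixed} to the root $\delta$ and
the function $f=x_\gamma^q$. We get $\varepsilon^qc^q\equiv0\pmod{c^{q+1}}$, a
contradiction.
\end{proof}

\section{When horospherical subgroups are strongly horospherical}\label{sec:main}

\subsection{The general case}
We can now prove the main result.

\begin{theorem}\label{th:main}
Let $H$ be a subgroup of $G$ containing $U$.
\begin{enumerate}
\item If $p\geq5$, then $H$ is strongly horospherical.
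\item If $p=3$, then $H$ is strongly horospherical if and only if $T$ normalizes
$H\cap L$ for every Levi subgroup $L\supset T$ of type $A_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (2) is necessary by Lemma~\ref{lem:T}. Assume now that $p\geq5$,
or that $p=3$ and this condition holds. The subgroup
\[
K=\bigcap_{t\in T(k)}tHt^{-1}
\]
contains $U$, is normalized by $T$, and satisfies $K\cap T=H\cap T=:D$. We use
the notation of Sections~\ref{sec:normal} and~\ref{sec:weights} for this $K$. By
Lemma~\ref{lem:T}, it suffices to prove that $K=H$.

Let $J\subset\OO(G)$ be the ideal of $H$, so that $I=\sum_{t\in T(k)}t\cdot J$,
and put
\[
V=\{\xi\in N\mid \xi(J)=0\}.
\]
The groups $U$ and $D$ lie in $H$, so they stabilize $J$ and $V$. Moreover,
\emph{$V$ contains no eigenvector of $T$}: such a vector would vanish on every
$t\cdot J$, hence on $I$.

\smallskip
\textbf{(a) We have $V=0$.}
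Suppose not. Then $V^U$ is a nonzero $D$-module, so it contains an eigenvector
$\xi$ of $D$. Decompose $\xi$ according to \eqref{eq:NU}. It has at least two
nonzero components, since it is not an eigenvector of $T$. The weights of these
components agree on $D$, that is, they are congruent modulo $M$. If $p\geq5$,
this contradicts Proposition~\ref{prop:separate}.

If $p=3$, the same proposition shows that $\xi$ has no component in $N^B$, and
that the roots occurring in $\xi$ have equal lengths and pairwise angles
$2\pi/3$. Three such roots would have sum zero, which is impossible for positive
roots. So $\xi\in k\xi_\gamma+k\xi_\delta$, with $\gamma$, $\delta$ and $L$ as in
Lemma~\ref{lem:A2}. By hypothesis $T$ normalizes $H\cap L$, so $H\cap L\subset K$.
Thus every $f\in I$ is a sum $f_1+f_2$, where $f_1\in J$ and $f_2\in I$ vanishes
on $L$. Now $\xi(f_1)=0$ because $\xi\in V$, and $\xi(f_2)=0$ because
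$U_{-\gamma},U_{-\delta}\subset L$. Hence $\xi=0$, a contradiction.

\smallskip
\textbf{(b) We have $K=H$.}
Step (a) says that $I=J+\mm I$, so $I_\mm=J_\mm$ by Nakayama's lemma. Thus $K$
and $H$ coincide near the identity, and $K$ is an open subgroup of $H$. It remains
to compare their $k$-points, which we do by the Frattini argument.

Let $h\in H(k)$. Both $U$ and $hUh^{-1}$ are maximal smooth connected unipotent
subgroups of $H^\circ_{\red}\subset K$. So there is $g\in K(k)$ such that $gh$
normalizes $U$. Then
\[
gh\in B(k)\cap H(k)=D(k)U(k)\subset K(k),
\]
and $h\in K(k)$.
\end{proof}

\subsection{Counterexamples for \texorpdfstring{$p=3$}{p=3}}
The failure seen in Example~\ref{ex:SL3} occurs at every simple edge of the
Dynkin diagram.

\begin{proposition}\label{prop:counter}
Assume that $p=3$, and let $\alpha,\beta$ be simple roots with
$\langle\alpha,\beta^\vee\rangle=\langle\beta,\alpha^\vee\rangle=-1$. Put
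\[
X=X_{-\alpha}+X_{-\beta},\qquad
\mathfrak s=\ker(d\alpha-d\beta)\subset\Lie(T),\qquad
\hh=kX\oplus\mathfrak s\oplus\Lie(U).
\]
Then the stabilizer $H$ of $\hh$ for the adjoint action of $G$ is horospherical
but not strongly horospherical.
\end{proposition}

\begin{proof}
The group $U$ acts trivially on $\Lie(B)/\Lie(U)$, so it stabilizes
$\mathfrak s\oplus\Lie(U)$. For $\gamma\in\Phi^+$ and $c\in k$, the vector
$\Ad(u_\gamma(c))X_{-\alpha}-X_{-\alpha}$ is a sum of terms of weights
$i\gamma-\alpha$ with $i>0$. If $\gamma\neq\alpha$, it lies in $\Lie(U)$. If
$\gamma=\alpha$, it lies in $k\,d\alpha^\vee(1)+\g_\alpha$, as one sees in
$\SL_2$, and $d\alpha^\vee(1)\in\mathfrak s$ because
$\langle\alpha-\beta,\alpha^\vee\rangle=3$. The same holds with $\alpha$ and
$\beta$ exchanged. Hence $U\subset H$.

We have $\Lie(H)=\{Y\in\Lie(G)\mid[Y,\hh]\subset\hh\}$. This contains $X$: indeed
$[\mathfrak s,X]\subset kX$ by the definition of $\mathfrak s$, and
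$[\Lie(U),X]\subset\hh$ since $U\subset H$. It does not contain the weight
component $X_{-\alpha}$ of $X$. Indeed,
$[X_{-\alpha},X]=[X_{-\alpha},X_{-\beta}]$ spans
$\g_{-\alpha-\beta}\not\subset\hh$, as the Chevalley structure constants in type
$A_2$ are $\pm1$. So $T$ does not normalize $H$, and Lemma~\ref{lem:T} applies.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $p\geq3$. All horospherical subgroups of $G$ are strongly horospherical if
and only if either $p\geq5$, or every simple factor of $G$ has type $A_1$, $B_2$
or $G_2$.
\end{corollary}

\begin{proof}
Up to conjugation, a horospherical subgroup contains $U$. If all simple factors
have type $A_1$, $B_2$ or $G_2$, then no plane meets $\Phi$ in a system of type
$A_2$. So Theorem~\ref{th:main} gives the ``if'' part. Every other connected
Dynkin diagram has a simple edge, so Proposition~\ref{prop:counter} gives the
converse.
\end{proof}

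\begin{remark}
The space $\hh$ of Proposition~\ref{prop:counter} is a Lie subalgebra that
contains $\Lie(U)$ and is not $T$-stable. It therefore contradicts
\cite[Proposition~3.8]{MT}. The base case in the proof of that proposition
inverts a Cartan matrix over $k$, but the Cartan matrix of type $A_2$ has
determinant $3$.

In the notation of the proof of Theorem~\ref{th:main}, this counterexample has
$D=\ker(\alpha-\beta)$ and $q_\alpha=q_\beta=1$. The vector
$\xi_\alpha+\xi_\beta$ lies in $V$, and it is an eigenvector of $D$ but not of
$T$.
\end{remark}

\end{document}
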